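\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Poi}{\mathrm{Poi}}

\begin{document}

\title{Estimation of Lempel--Ziv Compressibility:\\ Minimax Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $z$ of phrases in the Lempel--Ziv (LZ77) parsing of a string of length $n$ is to be estimated by reading as few letters as possible. For additive error $\epsilon n$, the number of letters required was known to lie between $n^{1-o(1)}$ and $n$. It is shown here to be of order $n/\log n$ for every small fixed $\epsilon$, when the alphabet is unrestricted. The stronger requirement of error $\epsilon\max\{z,Z\}$ at a given scale $Z$ is then considered, and a transition is found at $Z=n^{2/3}$. A lower bound of order $n/\log(2+Z^3/n^2)$ is proved for all adaptive estimators, and a non-adaptive estimator is constructed that meets this bound within a factor of order $\log\log(4n/Z)$. In particular, strings with at least $n^{\alpha}$ phrases admit arbitrarily accurate relative estimates from $o(n)$ letters if and only if $\alpha>2/3$. The estimator represents $z$ by polynomials in variables that record which blocks of the string are available for copying, and extrapolates these polynomials from a random sample of blocks. The lower bound is obtained by moment matching.
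\end{abstract}

\section{Introduction}

The size of a string after Lempel--Ziv compression \cite{ZL} is a standard measure of its information content. It is used to estimate the entropy of data with memory \cite{GKB}, to compare objects in clustering \cite{CV}, and to measure the repetitiveness of text collections \cite{Nav}. These applications need the compressed size, but not the compressed string. We ask how much of a string has to be read in order to estimate this size accurately.

Consider a string $w=w_1\cdots w_n$ over an alphabet of size $\sigma\ge2$. The LZ77 parsing cuts $w$ into \emph{phrases} from left to right. Each phrase is the longest prefix of the unparsed part that also occurs at an earlier starting position, overlaps being allowed. If the next letter has not occurred before, it forms a phrase by itself. Let $z=z(w)$ be the number of phrases.

An estimator knows $n$ and $\sigma$, and accesses $w$ through \emph{queries}, each of which returns the letter at a chosen position. It may be randomized and adaptive.

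\begin{definition}
Let $0<\epsilon\le1/2$ and $1\le Z\le n$. An estimator $\hat z$ is $(\epsilon,Z)$-accurate if, for every string $w$ of length $n$,
\begin{equation}
\mP\big(|\hat z-z(w)|\le\epsilon\max\{z(w),Z\}\big)\ge 2/3 .
\end{equation}
The minimax query complexity $Q^*(n,\sigma,Z,\epsilon)$ is the smallest worst-case number of queries of such an estimator.
\end{definition}

The choice $Z=n$ asks for additive error $\epsilon n$. For general $Z$, the estimator has relative error $\epsilon$ on every string with at least $Z$ phrases.

\subsection{Notations}
Logarithms are natural unless a base is shown. We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. Intervals are nonempty sets of consecutive integers, and $0^0=1$. Throughout,
\begin{equation}\label{eq:notation}
\bar z\triangleq z\vee Z,\qquad U\triangleq\frac{Z^3}{n^2},\qquad
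\lambda\triangleq 2+\log_2\Big(1\vee\frac{n}{Z\,(1\vee\log_\sigma n)}\Big).
\end{equation}

\subsection{Comparison to Related Problems}

The problem was introduced by Raskhodnikova, Ron, Rubinfeld and Smith \cite{RRRS}. They gave an estimator with multiplicative error $c$ and additive error $\epsilon n$ that makes $\tilde O(n/(c^3\epsilon))$ queries. This saves queries only when $c$ is large. By a reduction from counting distinct elements and the lower bound of \cite{RRSS}, they also showed that $n^{1-o(1)}$ queries are necessary for small additive error. These results leave open whether an accurate estimate can be formed from $o(n)$ queries, and we know of no later work that decides this. The estimator of \cite{RRRS}, like the streaming sketches of \cite{Becker}, relies on counts of distinct substrings, which are related to $z$ only up to a logarithmic factor.

For the number of distinct elements and the support size of a distribution, the order $n/\log n$ is known to be optimal \cite{VV,WY19}. The same logarithmic gain appears in the prediction of unseen species, where Orlitsky, Suresh and Wu \cite{OSW} attain it by smoothing the Good--Toulmin estimator \cite{GT}. We use a variant of their smoothing, and the priors in our lower bound follow Wu and Yang \cite{WY19,WY16}. All of these quantities are sums over symbols. The phrase count has no such form, since the start of each phrase depends on all earlier phrases, and the source of a phrase may lie anywhere before it.

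The phrase count is also unstable. One edit can double it \cite{AFI}, and deleting a prefix can multiply it by a factor of order $\log n$ \cite{SF}. Blocki, Lee and Yepes-Garcia \cite{BLY} showed, for a close variant of the parsing, that the largest change caused by one substitution is $n^{2/3}$ up to logarithmic factors. Our hard instances use the same mechanism as their example, namely many phrases whose sources pass through one position.

\subsection{Summary of Main Results}

There are absolute constants $\epsilon_0>0$ and $n_0$ for which the following three theorems hold whenever $n\ge n_0$. The first shows that accurate estimation is impossible from a vanishing fraction of a highly compressible string.

\begin{theorem}\label{thm:linear}
If $\sigma\ge n$, $\epsilon\le\epsilon_0$ and $Z\le n^{2/3}$, then $Q^*(n,\sigma,Z,\epsilon)\asymp n$.
\end{theorem}

The second determines the order of the query complexity of the additive problem of \cite{RRRS} for every fixed $\epsilon\le\epsilon_0$.

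\begin{theorem}\label{thm:additive}
If $\sigma\ge n$ and $\epsilon\le\epsilon_0$, then
\begin{equation}
\frac{n}{\log n}\lesssim Q^*(n,\sigma,n,\epsilon)\lesssim\frac{\log(1/\epsilon)}{\epsilon}\cdot\frac{n}{\log n}.
\end{equation}
The upper bound holds for all $\sigma\ge2$ and $\epsilon\le1/2$, even at the scale $Z=n/(1\vee\log_\sigma n)$.
\end{theorem}

For example, the compression ratio $(z\log_2n)/n$ of an arbitrary binary string can be estimated within any fixed error from $O(n/\log n)$ of its bits. Both theorems are special cases of the following result, which covers every scale.

\begin{theorem}\label{thm:main}
For all $\sigma\ge2$, $\epsilon\le1/2$ and $1\le Z\le n$,
\begin{equation}\label{eq:upper}
Q^*(n,\sigma,Z,\epsilon)\lesssim\frac{\log(\lambda/\epsilon)}{\epsilon}\cdot\frac{n}{\log(2+Z^3/n^2)},
\end{equation}
and this bound is achieved by a non-adaptive estimator. If $\sigma\ge n$ and $\epsilon\le\epsilon_0$, then
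\begin{equation}\label{eq:lower}
Q^*(n,\sigma,Z,\epsilon)\gtrsim\frac{n}{\log(2+Z^3/n^2)}.
\end{equation}
\end{theorem}

Thus, for $Z=n^\alpha$, $\sigma\ge n$ and fixed $\epsilon\le\epsilon_0$, we have $Q^*=o(n)$ if and only if $\alpha>2/3$. In that case $O(n\log\log n/\log n)$ queries suffice.

The quantity $U=Z^3/n^2$ has the following meaning. A typical phrase has length $n/Z$, and a piece of the string of this length contains at most about $(n/Z)^2$ distinct substrings. It can therefore be the only source of that many phrases. The phrase count then depends on as few as $U$ pieces, and $U$ takes the place of the sample size in the usual logarithmic gain.

\begin{remark}
For fixed $\epsilon$, the bounds \eqref{eq:upper} and \eqref{eq:lower} differ by the factor $\log\lambda\lesssim\log\log(4n/Z)$. We do not know whether this factor is needed when $n^{2/3}\ll Z\ll n$. The lower bound is proved only for large alphabets. We count queries and make no claim about running time.
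\end{remark}

\section{No Sublinear Estimator for $Z\le n^{2/3}$}\label{sec:example}

Theorem \ref{thm:linear} follows from Proposition \ref{prop:lower} below. We describe here the construction behind it. Fix a letter $a\ne0$ and an integer $m$. The \emph{targets} of $a$ are the $m^2$ words
\begin{equation}\label{eq:targets}
0^i\,a\,0^j,\qquad 1\le i,j\le m,
\end{equation}
listed in a fixed order of non-decreasing $i+j$. They are separated by letters that occur nowhere else.

If the word $0^ma0^m$ occurs before the list, then each target is a single phrase. If $a$ does not occur before the list, then each target needs at least two phrases, because no target is contained in an earlier one. The list has length of order $m^3$. A single letter $a$, hidden in a long run of zeros, thus changes the phrase count by order $m^2$, which can be as large as $n^{2/3}$. To prove \eqref{eq:lower}, we use about $1+U$ such letters at once.

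\section{Local Approximation of the Phrase Count}\label{sec:local}

Gap $x\in\{1,\dots,n-1\}$ is the place between $w_x$ and $w_{x+1}$. The \emph{word} of an interval $I=[a,b]$ of gaps is $w\langle I\rangle=w_a\cdots w_{b+1}$. We call $I$ \emph{new} if its word has no occurrence starting before position $a$. The family of new intervals is \emph{up-closed}, i.e., an interval that contains a member is a member. The \emph{piercing number} of a family of intervals is the least size of a set that meets all of them.

\begin{lemma}\label{lem:pierce}
The new intervals have piercing number $z-1$. For $\ell\ge2$, the string $w$ has at most $\ell z$ distinct substrings of length $\ell$.
\end{lemma}
\begin{proof}
A set of gaps meets every new interval if and only if it cuts $w$ into pieces that are single letters or have earlier occurrences. The $z-1$ phrase boundaries form such a set. Conversely, for each phrase but the last, the gaps inside it and the gap at its right end form a new interval, and these $z-1$ intervals are disjoint. Finally, the first occurrence of a substring of length $\ell$ gives a new interval of $\ell-1$ gaps, which must contain a phrase boundary.
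\end{proof}

Both statements are standard: the first is the optimality of greedy parsing, and the second appears in \cite{RRRS}.

Let $L\ge2$ be a power of two and let $B=\lfloor n/L\rfloor$. For $1\le t\le B$, \emph{window} $t$ consists of the positions $(t-1)L+1,\dots,tL$. Let $\tau_t$ be the piercing number of the new intervals formed by its $L-1$ interior gaps. Fewer than $B+L$ gaps are not interior to a window, so
\begin{equation}\label{eq:windows}
0\le z-\sum_{t=1}^B\tau_t\le B+L .
\end{equation}

A window may contain many phrases. We next approximate $\tau_t$ by a sum of terms that involve only a few phrases each. Number the interior gaps $1,\dots,L-1$, and let $\cF$ be any up-closed family of subintervals of $[1,L-1]$. For $u,v\in[0,L]$, let $\tau(u,v)$ be the piercing number of the members of $\cF$ that lie strictly between $u$ and $v$. For $u<x<v$,
\begin{equation}\label{eq:split}
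\tau(u,v)-\tau(u,x)-\tau(x,v)\in\{0,1\}.
\end{equation}

If $x\in[1,L-1]$ is an odd multiple of $2^j$, let $D(x)=[x-2^j+1,\,x+2^j-1]$. Any two of these \emph{dyadic} intervals are nested or disjoint, and each point lies in at most $\log_2L$ of them. Define
\begin{equation}
X(\cF)\triangleq\{x:D(x)\in\cF\}.
\end{equation}
This set meets every $I\in\cF$, because $I\subseteq D(x)$ for the element $x$ of $I$ that is divisible by the highest power of two.

Fix an integer $K\ge1$ and a priority order $\pi$ on $[1,L-1]$. The endpoints $0$ and $L$ rank above all other points. For $x\in X(\cF)$, let $u<x<v$ be the nearest points of $X(\cF)\cup\{0,L\}$ with higher priority than $x$. Let $h_x(\cF)$ be the difference in \eqref{eq:split} if $\tau(u,v)<K$. Set $h_x(\cF)=0$ if $\tau(u,v)\ge K$ or $x\notin X(\cF)$. Our approximation is
\begin{equation}
\Phi(\cF)\triangleq\sum_{x=1}^{L-1}h_x(\cF).
\end{equation}
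For random $\pi$, the pairs $(u,v)$ are the ranges of a randomized search tree \cite{SA} on $X(\cF)$, and the usual count of records gives the following bound.

\begin{lemma}\label{lem:approx}
We have $\Phi(\cF)\le\tau(0,L)$. If $\pi$ is uniformly random, then for every $M\ge1$,
\begin{equation}
\mE\big[\tau(0,L)-\Phi(\cF)\big]\le\frac{2\tau(0,L)\log M}{K}+\frac{2|X(\cF)|}{M}.
\end{equation}
\end{lemma}

A \emph{chain test} takes nested intervals $I_1\subseteq I_2\subseteq\cdots$ and reports which of them belong to a given up-closed family. Finding the end of one phrase is an example. Put
\begin{equation}
k\triangleq30K,\qquad J\triangleq7K\log_2L .
\end{equation}

\begin{lemma}\label{lem:local}
Fix $\pi$.

(a) For each $x$, there is a procedure that computes $h_x(\cF)$ with at most $7K$ chain tests.

(b) For each interval $I$, there are $J$ procedures with the following property. Whenever $\cG$ and $\cG'=\cG\setminus\{I\}$ are both up-closed, each procedure makes at most $k$ chain tests on $\cG$ and $\cG'$ and returns a value in $\{-1,0,1\}$, and these values sum to $\Phi(\cG)-\Phi(\cG')$.
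\end{lemma}

Both lemmas are proved in Appendix \ref{app:local}.

\section{Minimax Query Complexity}

In this section we introduce the sampling scheme, and then establish the two bounds of Theorem \ref{thm:main}.

\subsection{Block Sampling}\label{sec:blocks}

\emph{Block} $t$ is the union of windows $t-1$ and $t$, and block $1$ is window $1$. An occurrence of length at most $L$ that ends in window $t$ lies inside block $t$. Our estimator reads the blocks in a random set $S\subseteq\{1,\dots,B\}$, which contains each index independently with probability $p$.

An interval $I$ of interior gaps of window $t$ is \emph{eligible} if $w\langle I\rangle$ has no earlier occurrence inside block $t$. Its set of \emph{sources} is
\begin{equation}
C(I)\triangleq\{s<t:\ w\langle I\rangle\text{ occurs inside block }s\}.
\end{equation}
Then $I$ is new if and only if it is eligible and $C(I)=\emptyset$. Enlarging $I$ within its window preserves eligibility and can only shrink $C(I)$.

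We attach a variable $y_s\in\{0,1\}$ to block $s$, where $y_s=1$ means that the block is unavailable as a source. Define
\begin{equation}
\cF_t(y)\triangleq\{I\text{ eligible in window }t:\ y_s=1\text{ for all }s\in C(I)\}.
\end{equation}
This family is up-closed, and $\cF_t(0)$ consists of the new intervals of window $t$. Using the same order $\pi$ in every window, we expand
\begin{equation}\label{eq:poly}
P_t(y)\triangleq\Phi(\cF_t(y))=\sum_{A\subseteq\{1,\dots,t-1\}}a_{t,A}\,y^A,\qquad y^A\triangleq\prod_{s\in A}y_s .
\end{equation}
By \eqref{eq:windows} and Lemma \ref{lem:approx}, it suffices to estimate the sum of the constant terms $P_t(0)$.

For a multilinear polynomial $P=\sum_Aa_Ay^A$ and $0\le\theta<1$, let
\begin{equation}
\|P\|_\theta\triangleq\sum_A|a_A|\theta^{|A|},\qquad\partial_sP\triangleq P|_{y_s=1}-P|_{y_s=0}.
\end{equation}
The next lemma contains all the information about strings that the analysis of the estimator needs.

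\begin{lemma}\label{lem:weights}
Suppose that $Z\ge\sqrt n\vee B$, and let $\beta(\theta)=2^k(1-\theta)^{-k-1}$. For every $w$, $\pi$, $s$ and $0\le\theta<1$,
\begin{align}
\sum_t|X(\cF_t(0))|&\le8\lambda\bar z,\label{eq:X}\\
\sum_t\|P_t\|_\theta&\le8\lambda\bar z\,\beta(\theta),\label{eq:total}\\
\|P_s\|_\theta+\sum_t\|\partial_sP_t\|_\theta&\le3L^2J\,\beta(\theta).\label{eq:influence}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app:weights}.
\end{proof}

\subsection{Minimax Lower Bound}

\begin{proposition}\label{prop:lower}
There are absolute constants $\epsilon_0>0$ and $n_0$ such that, for $\sigma\ge n\ge n_0$, $\epsilon\le\epsilon_0$ and $1\le Z\le n$, every $(\epsilon,Z)$-accurate estimator makes $\gtrsim n/\log(2+U)$ queries. This remains true if accuracy is required only for strings with $z\asymp Z$.
\end{proposition}
\begin{proof}[Outline of Proof]
We take $N\asymp1+U$ letters and scatter a Poisson number of copies of each in a run of zeros. The targets \eqref{eq:targets} of all $N$ letters are placed after this run. The phrase count is then essentially determined by the number of letters that received no copy. The Poisson means are drawn from one of two priors, which agree in about $\log N$ moments but give different probabilities of receiving no copy. Given the means, the positions of the run are independent and identically distributed, so adaptivity does not help. The details are in Appendix \ref{app:lower}.
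\end{proof}

\subsection{Minimax Upper Bound via a Polynomial Estimator}

Let $L$ be the power of two with $8n/(\epsilon Z)\le L<16n/(\epsilon Z)$, and set
\begin{equation}\label{eq:params}
M=\frac{3200\lambda}{\epsilon},\qquad K=\Big\lceil\frac{400\log M}{\epsilon}\Big\rceil,\qquad\kappa=k+2,\qquad r=16\kappa .
\end{equation}
Let $C_0\ge480$ be a sufficiently large absolute constant. If $\log U<C_0\kappa$, we read the whole string. Otherwise we draw a uniform order $\pi$ and, independently, a sample $S$ with
\begin{equation}
p=\frac{240\kappa}{\log U}\le\frac12 .
\end{equation}

The contribution of a monomial $y^A$ to the constant term is $\mathbf 1\{A=\emptyset\}$. An unbiased estimator of this indicator is $(1-1/p)^{|A\cap S|}$, but its variance is too large. As in \cite{OSW}, we damp it by a Poisson tail:
\begin{equation}\label{eq:g}
g(j)\triangleq\Big(1-\frac1p\Big)^j\,\mP\big(\Poi(r)\ge j+2\kappa+1\big).
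\end{equation}
The shift by $2\kappa+1$ makes the bias decay like $|A|^{-\kappa}$, which offsets the growth of the coefficients allowed by \eqref{eq:total}. Our estimator is
\begin{equation}\label{eq:estimator}
\hat z\triangleq\frac1p\sum_{t\in S}\sum_Aa_{t,A}\,g(|A\cap S|).
\end{equation}

Although the coefficients $a_{t,A}$ are unknown, $\hat z$ can be computed from the sample. For $t\in S$, set $y_s=1$ in $P_t$ for all $s\notin S$. The resulting function is determined by the sampled blocks, and its expansion is $\sum_Aa_{t,A}y^{A\cap S}$. Replacing each monomial of degree $j$ by $g(j)$ gives the inner sum in \eqref{eq:estimator}.

If the sampled blocks contain more than $50pn$ positions, we make no queries and output $0$ instead.

\begin{proposition}\label{prop:upper}
For all $\sigma\ge2$, $\epsilon\le1/2$ and $1\le Z\le n$, this non-adaptive estimator is $(\epsilon,Z)$-accurate and makes $\lesssim n\kappa/\log(2+U)$ queries.
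\end{proposition}
\begin{proof}[Outline of Proof]
The bias is bounded by combining \eqref{eq:total} with the orthogonality of Laguerre polynomials. The variance is bounded by the Efron--Stein inequality, in which \eqref{eq:influence} controls the effect of one block. The resulting factor $L^2$ accounts for the ratio $Z/L^2\asymp\epsilon^2U$. The details are in Appendix \ref{app:upper}.
\end{proof}

Since $\kappa\asymp\epsilon^{-1}\log(\lambda/\epsilon)$, Propositions \ref{prop:lower} and \ref{prop:upper} prove Theorem \ref{thm:main}. Theorem \ref{thm:linear} is the case $U\le1$, together with $Q^*\le n$. Theorem \ref{thm:additive} is the case $Z=n/(1\vee\log_\sigma n)$, in which $\lambda=2$ and $\log(2+U)\asymp\log n$.

\section{Conclusion}

We showed that, over an unrestricted alphabet, order $n/\log n$ queries are necessary and sufficient to estimate the LZ77 phrase count within a small fixed multiple of $n$. We also located at $n^{2/3}$ the scale above which accurate relative estimates can be formed from a vanishing fraction of the string. It remains to close the $\log\log(4n/Z)$ gap at intermediate scales, to find the exact dependence on $\epsilon$, and to determine how much can be saved over small alphabets.

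\appendices

\section{Proofs of Lemmas \ref{lem:approx} and \ref{lem:local}}\label{app:local}

\subsection{Proof of Lemma \ref{lem:approx}}
Write $X=X(\cF)$, and cut $(0,L)$ at the points of $X$ in order of decreasing priority. The point $x$ splits its range $(u,v)$ into $(u,x)$ and $(x,v)$. No final piece contains a member of $\cF$, since $X$ meets every member. Hence the differences \eqref{eq:split} sum to $\tau(0,L)$. It follows that $\tau(0,L)-\Phi(\cF)$ is nonnegative, and is at most the number of $x\in X$ with $\tau(u,v)\ge K$. Call such $x$ heavy.

Fix a minimum piercing set of $\cF$, and call every $K$th of its points, in increasing order, a marker. There are at most $\tau(0,L)/K$ markers. For each marker and each direction, list the points of $X$ from this marker (included) to the next marker (excluded), or to the end of the window. The lists do not depend on $\pi$, and each point of $X$ is in at most two of them.

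If $x$ is heavy, then $(u,v)$ contains at least $K$ consecutive points of the piercing set, and hence a marker. Take the marker in $(u,v)$ nearest to $x$. Then $x$ belongs to one of its lists, and has higher priority than all points before it in that list. The $i$th point of a list has this property with probability $1/i$. A list of $N\ge1$ points therefore contributes at most $1+\log N\le\log M+N/M$ in expectation. Summing over the lists proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:local}}
Starting from a point $a_0=a$, let $a_{i+1}$ be the least $b$ with $a_i<b<L$ and $[a_i+1,b]\in\cF$, or $L$ if there is none. Define $a_{-1},a_{-2},\dots$ symmetrically, with $0$ in place of $L$. Each step takes one chain test. By up-closure, no member of $\cF$ lies strictly between two consecutive terms. On the other hand, the intervals $[a_{i-1}+1,a_i]$ with $i\ge1$ and $a_i<L$ are disjoint members. Thus, for $a<b\le L$,
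\begin{equation}\label{eq:greedy}
\tau(a,b)=|\{i\ge1:a_i<b\}|,
\end{equation}
and symmetrically for $b<a$.

An \emph{exploration of radius $R$} around $a$ finds $a_{-R},\dots,a_R$, and then tests the chain of dyadic intervals containing each of these points. It uses at most $4R+1$ chain tests. By \eqref{eq:greedy}, the range $E=[a_{-R},a_R]$ contains every point $b$ with $\tau(a,b)<R$. If $x\in X(\cF)\cap E$, then the member $D(x)$ contains one of $a_{-R},\dots,a_R$. The exploration therefore determines $X(\cF)\cap E$, and this set has at most $(2R+1)\log_2L$ elements.

(a) Test whether $D(x)\in\cF$, and return $0$ if not. Otherwise explore with radius $K$ around $x$. This reveals whether $u$ and $v$ lie in $E$, and if so, where. If one of them does not, then $\tau(u,v)\ge K$ and we return $0$. If both do, then $\tau(u,x)$ and $\tau(x,v)$ are known from \eqref{eq:greedy}, and $K$ steps from $u$ determine $\tau(u,v)\wedge K$. This gives $h_x(\cF)$ after at most $5K+2\le7K$ tests.

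(b) Let $a$ be the left endpoint of $I$. We claim that
\begin{equation}\label{eq:near}
h_x(\cG)\ne h_x(\cG')\quad\Longrightarrow\quad x\in X(\cG)\ \text{ and }\ \tau_{\cG}(a,x)\le K+1,
\end{equation}
where the subscript indicates the family. Suppose that the two values differ. Then $I\in\cG$, and $I$ is a minimal member of $\cG$ because $\cG'$ is up-closed. One of the two values is $1$, so $x\in X(\cG)$. Let $(u,v)$ be the range of $x$ in the family for which the value is $1$. The piercing number of this range in that family is less than $K$, so $\tau_\cG(u,v)\le K$.

If $I$ were disjoint from $[u,v]$, then $X(\cG)$ and $X(\cG')$ would agree on $[u,v]$, and the two families would have the same members between $u$ and $v$. The two values would then be equal. So there is a point $b\in I\cap[u,v]$. We have $\tau_\cG(b,x)\le K$, and $\tau_\cG(a,b)=0$ by the minimality of $I$. Now \eqref{eq:split} and monotonicity give $\tau_\cG(a,x)\le\tau_\cG(a,b)+\tau_\cG(b,x)+1$, which proves \eqref{eq:near}.

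The $j$th procedure explores $\cG$ with radius $K+2$ around $a$. It takes the $j$th point $x$ of $X(\cG)\cap E$ and returns $h_x(\cG)-h_x(\cG')$, or $0$ if there is no such point. There are at most $(2K+5)\log_2L\le J$ such points, and they include every $x$ in \eqref{eq:near}. Each procedure makes at most $4K+9+14K\le k$ tests. \hfill$\square$

\section{Proof of Lemma \ref{lem:weights}}\label{app:weights}

\subsection{Bounds on the Coefficients}
Suppose that a function $F(y)$ with values in $[-1,1]$ is computed by a decision tree that reads no variable twice and sees at most $j$ zeros on each path. Then
\begin{equation}\label{eq:tree}
\|F\|_\theta\le\eta^j,\qquad\eta\triangleq\frac{1+\theta}{1-\theta}.
\end{equation}
This is clear for a leaf. If the root reads $y_s$, then $F=y_sF_1+(1-y_s)F_0$, and induction on the size of the tree gives $\|F\|_\theta\le\theta\eta^j+(1+\theta)\eta^{j-1}=\eta^j$.

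Call a family $\cG(y)$ \emph{conjunctive} if it is up-closed for every $y$, and the indicator of $I\in\cG(y)$ is, for each $I$, either identically zero or a monomial $y^A$. The families $\cF_t(y)$ are conjunctive, and fixing variables to $1$ preserves this property.

A chain test on a conjunctive family can be answered while seeing at most one zero. We go through the chain from its largest interval downward, read the variables of each monomial, and stop as soon as an interval is found not to be a member. Together with \eqref{eq:tree}, this shows that any $F$ with values in $[-1,1]$ that is computed by at most $k$ chain tests on conjunctive families satisfies
\begin{equation}\label{eq:chainnorm}
\|F\|_\theta\le\Big(\frac2{1-\theta}\Big)^k=(1-\theta)\beta(\theta).
\end{equation}

\subsection{Bounds on Repeated Words}
Fix a word $\omega$. A window contains at most one eligible interval with word $\omega$. If these intervals lie in windows $t_0<t_1<\cdots$, then the one in window $t_j$ has $t_0,\dots,t_{j-1}$ among its sources. Hence
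\begin{equation}\label{eq:repeat}
\sum_{\substack{I\text{ eligible}\\ w\langle I\rangle=\omega}}\theta^{|C(I)|}\le\frac1{1-\theta},
\qquad
\sum_{\substack{I\text{ eligible},\ s\in C(I)\\ w\langle I\rangle=\omega}}\theta^{|C(I)|-1}\le\frac1{1-\theta}.
\end{equation}
The second bound follows from the same argument applied to the windows after $s$, for which $s$ is an additional source.

\subsection{Proof of \eqref{eq:X} and \eqref{eq:total}}
Let $W$ be the sum of $\theta^{|C(D)|}$ over all eligible dyadic intervals $D$ in all windows. We bound $W$ level by level, as is done for block trees and related structures \cite{KNP,KNO}. For a power of two $2\le\ell\le L$, let $W_\ell$ be the contribution of the intervals whose words have length $\ell$. These words occupy disjoint aligned segments. Together with \eqref{eq:repeat}, this gives
\begin{equation}\label{eq:easy}
W_\ell\le\frac n\ell,\qquad W_\ell\le\frac{\sigma^\ell}{1-\theta}.
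\end{equation}

At most $2B$ of the segments are first or last in their windows. Each other segment lies in $\ell+1$ stretches of $2\ell$ consecutive positions of its window, and each such stretch contains at most two aligned segments. The interval $I$ of such a stretch contains $D$, so it is eligible and $\theta^{|C(I)|}\ge\theta^{|C(D)|}$. By Lemma \ref{lem:pierce}, there are at most $2\ell z$ distinct words of length $2\ell$. Using \eqref{eq:repeat} and $B\le Z$, we obtain
\begin{equation}\label{eq:middle}
W_\ell\le2B+\frac2{\ell+1}\cdot\frac{2\ell z}{1-\theta}\le\frac{6\bar z}{1-\theta}.
\end{equation}

By \eqref{eq:easy}, the levels $\ell\ge n/Z$ contribute at most $2Z$, and the levels $\ell\le\frac12\log_\sigma n$ contribute at most $2\sqrt n/(1-\theta)\le2Z/(1-\theta)$. At most $\lambda$ levels remain, and \eqref{eq:middle} applies to each. Since $\lambda\ge2$,
\begin{equation}\label{eq:W}
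W\le\frac{(6\lambda+4)\bar z}{1-\theta}\le\frac{8\lambda\bar z}{1-\theta}.
\end{equation}
Setting $\theta=0$ gives \eqref{eq:X}.

The function $h_x(\cF_t(y))$ vanishes unless $D(x)\in\cF_t(y)$. It is thus zero if $D(x)$ is not eligible. Otherwise it equals $y^{C(D(x))}F$, where $F$ is obtained from it by fixing the variables in $C(D(x))$ to $1$. By Lemma \ref{lem:local}(a) and \eqref{eq:chainnorm}, its norm is at most $\theta^{|C(D(x))|}(1-\theta)\beta(\theta)$. Summing over $x$ and $t$ and using \eqref{eq:W} proves \eqref{eq:total}. Summing over one window gives
\begin{equation}\label{eq:onewindow}
\|P_s\|_\theta\le L\beta(\theta).
\end{equation}

\subsection{Proof of \eqref{eq:influence}}
Fix $t>s$. List the eligible intervals of window $t$ that have $s$ as a source as $I_1,\dots,I_N$, in order of non-decreasing length. Let
\[
\cG_0(y)=\cF_t(y)|_{y_s=1},\qquad\cG_j(y)=\cG_0(y)\setminus\{I_1,\dots,I_j\}.
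\]
Then $\cG_N(y)=\cF_t(y)|_{y_s=0}$. An eligible proper subinterval of $I_j$ also has $s$ as a source, and so is removed before $I_j$. Thus every $\cG_j$ is up-closed, and hence conjunctive. We have
\[
\partial_sP_t=\sum_{j=1}^N\big(\Phi(\cG_{j-1}(y))-\Phi(\cG_j(y))\big).
\]
The $j$th term vanishes unless all variables in $C(I_j)\setminus\{s\}$ equal $1$. We factor out this monomial as before. By Lemma \ref{lem:local}(b) and \eqref{eq:chainnorm}, the norm of the term is at most
\[
\theta^{|C(I_j)|-1}\,J\,(1-\theta)\beta(\theta).
\]
Block $s$ contains at most $2L^2$ distinct words of length at most $L$. Summing over $j$ and $t$ with the second bound in \eqref{eq:repeat} gives $\sum_t\|\partial_sP_t\|_\theta\le2L^2J\beta(\theta)$. Adding \eqref{eq:onewindow} proves \eqref{eq:influence}. \hfill$\square$

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

Let $m_0=400$, $N_0=250000$ and $n_0=4N_0m_0^3$. Define
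\[
N=N_0\vee\Big\lfloor\frac U{4m_0^3}\Big\rfloor,\qquad
m=\Big\lfloor\Big(\frac n{4N}\Big)^{1/3}\wedge m_0\sqrt Z\Big\rfloor,\qquad
d=\lceil\log_2(100N)\rceil,\qquad\Lambda=1+40d^2 .
\]
Since $U\le n$ and $n\ge n_0$, we have $m\ge m_0$. Also $4Nm^3\le n$ and $\Lambda\le N$. From $N\asymp1+U$ we get
\begin{equation}\label{eq:scale}
m^2N\asymp(n^{2/3}+Z)\wedge Z(1+U)\asymp Z,\qquad d\asymp\log(2+U).
\end{equation}

\subsection{Construction of the Priors}
Let $\varphi(x)=(1-e^{-x})/x$, and let $E_d$ be the error of its best uniform approximation on $[1,\Lambda]$ by polynomials of degree at most $d$. We claim that $E_d\ge1/16$. Otherwise the best approximation $P$ is bounded by $1$ in absolute value. Markov's inequality for polynomials \cite[Ch.~4]{DL} then gives $|P'|\le2d^2/(\Lambda-1)=1/20$ on $[1,\Lambda]$. This contradicts
\[
P(1)-P(2)\ge\varphi(1)-\varphi(2)-\tfrac18>0.07 .
\]

By the duality between approximation and moment matching \cite[Appendix E]{WY16}, there are probability measures $\nu_0,\nu_1$ on $[1,\Lambda]$ with equal moments up to order $d$, under which the means of $\varphi$ differ by $2E_d$. Using the change of measure of \cite{WY16,WY19}, we let $\mu_b$ equal $x^{-1}\nu_b(dx)$ on $[1,\Lambda]$, and put the remaining mass at $0$. Then $\mu_0$ and $\mu_1$ have mean $1$ and equal moments up to order $d$. Moreover, $v_b\triangleq\int e^{-x}\mu_b(dx)=1-\int\varphi\,d\nu_b$ satisfies
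\begin{equation}\label{eq:gap}
|v_0-v_1|\ge1/8 .
\end{equation}

The string $w$ begins with the prefix $0^mw'0^m$, where $w'$ is random and has length $n'$. The targets \eqref{eq:targets} of the letters $a=1,\dots,N$ come next. A fresh separator letter is placed before every target and after the last one. The fixed part has length $2m+1+Nm^2(m+3)\le2Nm^3\le n/2$. We choose $n'$ so that the total length is $n$, which gives $n'\ge n/2\ge2Nm^3$. Fewer than $n$ different letters are used.

Under hypothesis $b\in\{0,1\}$, draw $\xi_1,\dots,\xi_N$ independently from $\mu_b$. Given these, each position of $w'$ receives $\Poi(\xi_a/n')$ \emph{marks} of type $a$, independently over positions and types. The letter at a position is the smallest type marked there, or $0$ if there is no mark.

\subsection{Separation of the Phrase Counts}
Let $V$ be the number of types without marks, so that $V\sim\mathrm{Binomial}(N,v_b)$. Let $T$ be the number of marks, so that $\mE T=N$. Call a mark \emph{crowded} if another mark lies within distance $m$ of it, possibly at the same position, and let $T'$ be the number of crowded marks. Counting pairs of marks gives
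\[
\mE T'\le\frac{2m+1}{n'}\,\mE\Big(\sum_a\xi_a\Big)^2\le\frac{3m\,(N^2+N\Lambda)}{2Nm^3}\le\frac{3N}{m^2}.
\]

Each separator is a phrase by itself. A run of zeros can be cut into at most two pieces that are single letters or have earlier occurrences. By the optimality of greedy parsing, the prefix therefore has at most $3T+2$ phrases. Each target has at most three phrases, since it can be cut as $0^i,a,0^j$.

If type $a$ has a mark that is not crowded, then $0^ma0^m$ occurs in the prefix, and each target of $a$ is one phrase. If type $a$ has no mark, then each of its targets has at least two phrases, as noted in Section \ref{sec:example}. In this case the targets of $a$ have $m^2+\Delta$ phrases in total, where $m^2\le\Delta\le2m^2$. The number $\Delta$ is not random and does not depend on $a$. Indeed, a substring of such a target is either a run of at most $m$ zeros, which occurs in the prefix, or contains $a$, and then occurs only within the targets of $a$.

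At most $T'$ types fall in neither case. Hence
\[
z=2m^2N+\Delta V+Y,\qquad0\le Y\le3T+3+2m^2T',
\]
and $\mE Y\le10N$. By the inequalities of Markov and Chebyshev, with probability at least $0.98$ we have both $Y\le1000N\le\Delta N/100$ and $|V-Nv_b|\le N/100$. On this event, $2m^2N\le z\le5m^2N$, so $z\asymp Z$, and
\[
|z-z_b|\le\Delta N/50,\qquad z_b\triangleq2m^2N+\Delta Nv_b .
\]

By \eqref{eq:scale}, we can choose an absolute constant $\epsilon_0$ with $\epsilon_0(5m^2N\vee Z)\le m^2N/50$. An accurate estimator then satisfies $|\hat z-z_b|\le\Delta N/25$ with probability at least $0.64$ under hypothesis $b$. By \eqref{eq:gap}, $|z_0-z_1|\ge\Delta N/8$. The two laws of $\hat z$ are therefore at total variation distance at least $0.28$.

\subsection{Bounds on the Total Variation}
Suppose that the estimator makes $q\le n'/(450d)$ queries. We may assume that it knows the fixed part of $w$, queries exactly $q$ distinct positions of $w'$, and is shown all marks at these positions. Given $\xi$, the successive answers are independent and identically distributed, however the positions are chosen. The total numbers of observed marks of the $N$ types form a sufficient statistic. Under hypothesis $b$, they are independent, and each is Poisson with random mean $q\xi_a/n'$.

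This mean is at most $\gamma\triangleq q\Lambda/n'\le41d/450\le d/(4e)$. The probability that a Poisson variable with random mean $\zeta$ equals $j$ is
\[
\sum_{i\ge0}\frac{(-1)^i\,\mE\zeta^{i+j}}{i!\,j!}.
\]
The terms with $i+j\le d$ agree under the two hypotheses, and the other moments differ by at most $\gamma^{i+j}$. For one type, the total variation distance is thus at most
\[
\sum_{l>d}\frac{(2\gamma)^l}{l!}\le\sum_{l>d}\Big(\frac{2e\gamma}l\Big)^l\le2^{-d}.
\]
For all types together it is at most $N2^{-d}\le0.01$, a contradiction. Hence $q>n/(900d)$, and \eqref{eq:scale} completes the proof. \hfill$\square$

\section{Proof of Proposition \ref{prop:upper}}\label{app:upper}

If $\log U<C_0\kappa$, the answer is exact and $n\lesssim n\kappa/\log(2+U)$. Assume from now on that $\log U\ge C_0\kappa$. The number of queries is then at most $50pn\lesssim n\kappa/\log(2+U)$.

By \eqref{eq:params}, each of $\lambda$, $1/\epsilon$, $M$ and $K$ is at most $e^\kappa$. Since $Z^2/n\ge U\ge128/\epsilon^2$, we have
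\begin{equation}\label{eq:BL}
B\le\epsilon Z/8,\qquad L\le\epsilon Z/8,\qquad Z\ge\sqrt n .
\end{equation}
In particular, Lemma \ref{lem:weights} applies. In the next two subsections, $w$ and $\pi$ are fixed, and $\hat z$ denotes \eqref{eq:estimator} without the cap on the number of queries.

\subsection{Bounds on the Bias}
For an integer $c\ge0$, let $e_c\triangleq\mE\,g(\mathrm{Binomial}(c,p))-\mathbf 1\{c=0\}$. Let $\Gamma$ have density $e^{-x}x^{2\kappa}/(2\kappa)!$ on $(0,\infty)$, and define
\[
\psi_c(x)\triangleq\sum_{j=0}^c(-1)^j\binom cj\frac{(2\kappa)!}{(j+2\kappa)!}\,x^j .
\]
This is the Laguerre polynomial of degree $c$ and parameter $2\kappa$, divided by its value $\binom{c+2\kappa}{c}$ at zero. The orthogonality relations \cite[Sec.~5.1]{Szego} give
\begin{equation}\label{eq:laguerre}
\mE\,\psi_c(\Gamma)=\mathbf 1\{c=0\},\qquad\mE\,\psi_c(\Gamma)^2=\binom{c+2\kappa}{2\kappa}^{-1}.
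\end{equation}
Since $\mP(\Poi(r)\ge j+2\kappa+1)=\int_0^re^{-x}x^{j+2\kappa}\,dx/(j+2\kappa)!$, the definition \eqref{eq:g} yields
\[
\mE\,g(\mathrm{Binomial}(c,p))=(1-p)^c\,\mE\big[\psi_c(\Gamma)\mathbf 1\{\Gamma\le r\}\big].
\]
By \eqref{eq:laguerre}, it follows that $e_c=-(1-p)^c\,\mE[\psi_c(\Gamma)\mathbf 1\{\Gamma>r\}]$.

We use three elementary facts:
\[
\mP(\Gamma>r)\le2^{2\kappa+1}e^{-r/2},\qquad
\binom{c+\kappa}{\kappa}^2\le4^\kappa\binom{c+2\kappa}{2\kappa},\qquad
\binom{c+\kappa}{\kappa}^{-1}=\kappa\int_0^1\theta^c(1-\theta)^{\kappa-1}d\theta .
\]
The first follows from $\mE e^{\Gamma/2}=2^{2\kappa+1}$. The second follows from $\prod_{i=1}^\kappa(c+i)^2\le\prod_{i=1}^{2\kappa}(c+i)$ and $\binom{2\kappa}{\kappa}\le4^\kappa$. The third is a beta integral. With $r=16\kappa$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:ec}
|e_c|\le\sqrt2\,\kappa\,(4e^{-4})^\kappa\int_0^1\theta^c(1-\theta)^{\kappa-1}d\theta .
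\end{equation}

The sets $A$ in \eqref{eq:poly} do not contain $t$, so the event $t\in S$ is independent of $A\cap S$. Therefore
\[
\mE\hat z-\sum_tP_t(0)=\sum_t\sum_Aa_{t,A}\,e_{|A|}.
\]
Since $\kappa=k+2$, we have $\beta(\theta)(1-\theta)^{\kappa-1}=2^{\kappa-2}$. Combining \eqref{eq:ec} with \eqref{eq:total}, we obtain
\begin{equation}\label{eq:bias}
\Big|\mE\hat z-\sum_tP_t(0)\Big|\le2\sqrt2\,\kappa\,(8e^{-4})^\kappa\lambda\bar z\le3e^{-\kappa}\lambda\bar z\le\frac{3\lambda\bar z}M\le\frac{\epsilon\bar z}4,
\end{equation}
where the second step uses $\kappa\le2^\kappa$ and $16e^{-4}<e^{-1}$.

\subsection{Bounds on the Variance}
From $\mP(\Poi(r)\ge j)\le r^j/j!$ we get
\[
|g(j)|\le\frac{(r/p)^j}{j!}\le G\,2^{-j},\qquad G\triangleq e^{2r/p}.
\]
Let $\theta=1-p/4$. For every set $A$,
\[
\big(\mE\,4^{-|A\cap S|}\big)^{1/2}=(1-3p/4)^{|A|/2}\le\theta^{|A|}.
\]

Let $\delta_s$ be the value of $\hat z$ at $S\cup\{s\}$ minus its value at $S\setminus\{s\}$. Only the terms of \eqref{eq:estimator} with $t=s$ or $s\in A$ contribute to it. Minkowski's inequality gives
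\[
(\mE\delta_s^2)^{1/2}\le\frac{2G}p\,b_s,\qquad b_s\triangleq\|P_s\|_\theta+\sum_t\|\partial_sP_t\|_\theta .
\]
The Efron--Stein inequality \cite[Thm.~3.1]{BLM} for independent Bernoulli$(p)$ variables states that $\mathrm{Var}(\hat z)\le p(1-p)\sum_s\mE\delta_s^2$. Thus
\begin{equation}\label{eq:ES}
\mathrm{Var}(\hat z)\le\frac{4G^2}p\Big(\max_sb_s\Big)\sum_sb_s .
\end{equation}

Let $H=(16/p)^\kappa$, so that $\beta(\theta)\le H/4$. By \eqref{eq:influence}, $\max_sb_s\le L^2JH$. To bound the sum, let $\theta'=1-p/8$. The function $\theta\mapsto\|P_t\|_\theta$ is nonnegative and convex, so
\[
\sum_s\|\partial_sP_t\|_\theta=\frac{d}{d\theta}\|P_t\|_\theta\le\frac8p\,\|P_t\|_{\theta'}.
\]
Since $(8/p)\beta(\theta')=H/4$, two applications of \eqref{eq:total} give $\sum_sb_s\le4\lambda\bar zH$. Substituting in \eqref{eq:ES},
\begin{equation}\label{eq:var1}
\mathrm{Var}(\hat z)\le\frac{16\,G^2H^2}p\,L^2J\lambda\bar z .
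\end{equation}

Here $G^2=e^{64\kappa/p}$ and $H^2/p\le(16/p)^{3\kappa}\le e^{48\kappa/p}$. Also
\[
L^2\le\frac{256n^2}{\epsilon^2Z^2}=\frac{256Z}{\epsilon^2U}.
\]
It remains to bound $J$. We have $n=U(n/Z)^3$ and $n/Z\le2^\lambda\log_2n$, so $\log_2n\le\log_2U+3\lambda+3\log_2\log_2n$. This implies $\log n\lesssim\lambda+\log U$, and hence $J\lesssim K\lambda\log U$. Using $K\lambda^2\epsilon^{-4}\le e^{7\kappa}$ in \eqref{eq:var1}, we conclude that
\[
\mathrm{Var}(\hat z)\lesssim\epsilon^2\bar z^2\,e^{120\kappa/p}\,\frac{\log U}U=\epsilon^2\bar z^2\,\frac{\log U}{\sqrt U}.
\]
The hidden constant does not depend on $C_0$, and $U\ge e^{C_0}$. For $C_0$ large enough, we therefore have
\begin{equation}\label{eq:var}
\mathrm{Var}(\hat z)\le\epsilon^2\bar z^2/1600 .
\end{equation}

\subsection{Bounds on the Total Error}
We write
\[
z-\hat z=\Big(z-\sum_t\tau_t\Big)+\sum_t\big(\tau_t-P_t(0)\big)+\Big(\sum_tP_t(0)-\mE[\hat z\mid\pi]\Big)+\big(\mE[\hat z\mid\pi]-\hat z\big).
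\]
The first term lies between $0$ and $\epsilon Z/4$ by \eqref{eq:windows} and \eqref{eq:BL}. The second term is nonnegative. By Lemma \ref{lem:approx} and \eqref{eq:X}, its expectation over $\pi$ is at most
\[
\frac{2z\log M}K+\frac{16\lambda\bar z}M\le\frac{\epsilon\bar z}{100},
\]
so it exceeds $\epsilon\bar z/4$ with probability at most $1/25$. The third term is at most $\epsilon\bar z/4$ in absolute value by \eqref{eq:bias}. By \eqref{eq:var} and Chebyshev's inequality, the fourth term exceeds $\epsilon\bar z/4$ in absolute value with probability at most $1/100$.

Finally, the sampled blocks contain at most $2pn$ positions in expectation, so the cap of $50pn$ is exceeded with probability at most $1/25$. The output is therefore within $\epsilon\bar z$ of $z$ with probability at least $0.91$. \hfill$\square$

\end{document}
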